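# A parity proof of the seagull bound, and Hadwiger's conjecture for inflations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa, Luu, Wood and Yip proved Hadwiger's conjecture for inflations of the complements of graphs of girth at least 5, of triangle-free Kneser graphs, and of the Clebsch, Mesner and Gewirtz graphs. Their proof uses the Chudnovsky–Seymour seagull packing theorem and a computer-assisted theorem of Carter. We give a short proof that uses neither. The main step is a one-page exchange argument, based on the fact that any four vertices of a graph with independence number at most two contain an even number of induced three-vertex paths. It also gives a short proof of the Chudnovsky–Seymour "$n/4$" theorem.

## 1. Introduction

Graphs are finite and simple. A *$K_t$-model* in $G$ consists of $t$ disjoint connected vertex sets, called *branch sets*, with an edge between every two of them. Let $h(G)$ be the largest $t$ for which $G$ has a $K_t$-model. Define $h_2(G)$ in the same way, allowing only branch sets of size at most two.

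Hadwiger conjectured that $h(G)\ge\chi(G)$. Counterexamples with $\alpha(G)=2$ were recently given in [8], so positive results for such graphs need a further hypothesis.

A graph $G$ is an *inflation of $\overline F$* if there is a map $\pi:V(G)\to V(F)$ such that distinct vertices $u,v$ are non-adjacent in $G$ exactly when $\pi(u)\pi(v)\in E(F)$. The cliques $C_x=\pi^{-1}(x)$ may be empty, so every induced subgraph of an inflation is an inflation. If $F$ is triangle-free, then $\alpha(G)\le2$.

The main theorem of Costa, Luu, Wood and Yip is the following.

**Theorem 1** ([5]). *Let $F$ be a graph of girth at least 5, a triangle-free Kneser graph, or the Clebsch, Mesner or Gewirtz graph. Then every inflation $G$ of $\overline F$ satisfies $h(G)\ge\chi(G)$.*

We deduce it from two stronger statements.

**Theorem 2.** *Suppose that $\alpha(G)\le2$ and that $|V(J)|<\frac{19}{5}\,\omega(J)$ for every non-empty induced subgraph $J$ of $G$. Then $h(G)\ge\chi(G)$. In particular, this holds for every inflation of $\overline F$ when $F$ is triangle-free and has fractional chromatic number less than $19/5$.*

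This contains the general criterion of [5], in which the corresponding ratios must be at most $124/33<19/5$.

A matching is *connected* if every two of its edges are joined by an edge. It is *dominating* if every uncovered vertex has a neighbour on each of its edges.

**Theorem 3** ([5]). *Let $F$ have girth at least 5, and let $G$ be an inflation of $\overline F$. Then $h_2(G)\ge\chi(G)$. If $G$ is connected and has at least two vertices, then it has a non-empty connected dominating matching.*

### Previous proofs

A *seagull* is an induced three-vertex path. In a 32-page paper, Chudnovsky and Seymour [4] characterised the graphs with $\alpha\le2$ that contain $k$ disjoint seagulls. They deduced the following.

**Theorem 4** ([4, 1.3]). *Let $G$ have $n$ vertices, clique number $\omega$, and $\alpha(G)\le2$. If $n\le4\omega-2$ or $n=4\omega$, then $h(G)\ge n/2$.*

The proofs of Theorem 4 that I know all go through this characterisation. That includes the recent extension by Kawarabayashi, Wood and Yip [7].

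The criterion in [5] combines Theorem 4 with Gallai's theorem on critical graphs and with a theorem of Carter [3], whose proof includes a computer check of 477,142 graphs on 27 vertices. The girth case is proved separately, using a theorem on graphs with no induced $C_5$ and an analysis of how vertices attach to an induced $C_5$.

### What is new

- Lemma 5, proved by parity and the pigeonhole principle, replaces the seagull characterisation. We use it to prove Theorem 4 from scratch.
- Theorem 2 is proved without computation. The slightly better constant is incidental and comes only from rounding.
- The matching in Theorem 3 is obtained directly from a lightest edge of an arbitrary cycle of $F$.

Apart from the standard descriptions of the named graphs, the only result we quote is the Tutte–Berge formula.

Several ideas are borrowed. Packing seagulls outside a maximum clique, and the two-clique argument in the proof of Theorem 4, come from [4]. The reduction from $\chi$ to $n/2$ is due to Plummer, Stiebitz and Toft [9]. Ramsey numbers are used for small orders in [3], and the labellings in Section 4 are those of [5].

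We do not reprove the full characterisation of [4]. Nor do we treat the supplementary results of [5] on generalised Kneser, Higman–Sims and Eberhard graphs, or its application of Blasiak's theorem [2] to Kneser inflations of even order.

## 2. The parity lemma

Let $\alpha(G)\le2$. We identify a seagull with its vertex set. For distinct vertices $u,v,w$, let $[uvw]\in\mathbb F_2$ be the number of non-adjacent pairs among them, modulo 2. No triple contains three such pairs, so $[uvw]=1$ exactly when $\{u,v,w\}$ is a seagull.

Each pair in a set of four vertices lies in two of its triples. Hence, for distinct $u,v,w,x$,

$$[uvw]=[xvw]+[uxw]+[uvx].\tag{1}$$

In other words, the seagulls form a *two-graph* [10].

Let $S$ be a seagull, $y\in S$ and $x\notin S$. Say that $x$ *replaces* $y$ if $S-y+x$ is a seagull. By (1),

$$\text{every vertex outside a seagull replaces some vertex of it.}\tag{2}$$

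A *packing* is a family of disjoint seagulls, and its *remainder* is the set of vertices it does not cover. The remainder of a packing of maximum cardinality contains no seagull. If a vertex $x$ of that remainder replaces a vertex $y$ of a seagull in the packing, then swapping $x$ and $y$ gives another maximum packing.

**Lemma 5.** *Let $\alpha(G)\le2$, and let $S_1,\dots,S_s$ be a maximum packing with remainder $R$. Suppose that $|R|\ge3$ and $(s,|R|)\ne(1,3)$. Then some set of $s+|R|$ vertices contains no seagull.*

*Proof.* **Case 1: each $S_i$ has a vertex $y_i$ that is replaced by two different vertices of $R$.**

We show that $R\cup\{y_1,\dots,y_s\}$ contains no seagull. There is none inside $R$, which leaves three kinds of triple.

(a) *Triples $y_iuv$ with $u,v\in R$.* Let $p,q\in R$ be distinct vertices that replace $y_i$. If $\{u,v\}\ne\{p,q\}$, swap $y_i$ with one of $p,q$ lying outside $\{u,v\}$. The new remainder contains $y_i,u,v$, so $[y_iuv]=0$. For the pair $\{p,q\}$ itself, take $w\in R-\{p,q\}$. Then
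$$[y_ipq]=[wpq]+[y_iwq]+[y_ipw]=0.$$

(b) *Triples $y_iy_ju$ with $u\in R$.* Choose distinct $p,q\in R$ that replace $y_i$ and $y_j$ respectively, and take $w\in R-\{p,q\}$. Making both swaps shows that $[y_iy_jw]=0$. For $u\in R-w$, (1) and (a) give
$$[y_iy_ju]=[wy_ju]+[y_iwu]+[y_iy_jw]=0.$$

(c) *Triples $y_iy_jy_k$.* Apply (1) with any $x\in R$. All three terms on the right vanish by (b).

**Case 2: some seagull, say $S_1$, has no such vertex.**

By (2) and the pigeonhole principle, $|R|=3$, and hence $s\ge2$. Moreover, we can write $R=\{a_1,a_2,a_3\}$ and $S_1=\{b_1,b_2,b_3\}$ so that $a_i$ replaces $b_i$ and no other vertex of $S_1$. We derive a contradiction.

Whenever $\{i,j,k\}=\{1,2,3\}$, we have
$$[a_ib_jb_k]=1,\qquad [a_ib_ib_j]=0,\qquad [a_ia_jb_k]=0,\qquad [a_ia_jb_i]=1.$$
The first two equations restate the labelling. The third follows by swapping $a_k$ and $b_k$. The fourth is (1) with $x=b_k$.

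Put $W=R\cup S_1$. The triples of $W$ that are not seagulls are thus $a_1a_2a_3$ and those of the forms $a_ia_jb_k$ and $a_ib_ib_j$. We read off two facts.

- The complement in $W$ of each of these triples is a seagull. So each of them is the remainder of a maximum packing that contains $S_2$.
- For $p\in W$, let $L_p$ be the graph on $W-p$ whose edges are the pairs $uv$ with $[puv]=0$. Then $L_p$ is a 5-cycle. Indeed, $L_{a_1}$ is the cycle $a_2a_3b_2b_1b_3$, $L_{b_1}$ is the cycle $a_2a_3b_3a_1b_2$, and the other cases are symmetric.

By (2), two distinct vertices $p,q\in W$ replace the same vertex $y$ of $S_2$. Let $uv$ be an edge of $L_p$. Take the packing above with remainder $\{p,u,v\}$, and swap $p$ and $y$. This gives $[yuv]=0=[puv]$, so $[ypu]=[ypv]$ by (1). Since $L_p$ is connected, $[ypu]$ is the same for all $u\in W-p$. Likewise, $[yqu]$ is the same for all $u\in W-q$. Therefore
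$$[pqu]=[ypq]+[ypu]+[yqu]$$
is the same for all four vertices $u\in W-\{p,q\}$. So $q$ has degree 0 or 4 in the cycle $L_p$, a contradiction. ∎

The five-wheel shows that the exception $(s,|R|)=(1,3)$ is necessary.

## 3. Proofs of Theorems 4 and 2

We need the smallest Ramsey bounds [6]. Let $f(w)$ be the maximum order of a graph with $\alpha\le2$ and $\omega\le w$. Then
$$f(1)\le2,\qquad f(2)\le5,\qquad f(3)\le8,\qquad f(4)\le13.\tag{3}$$
Indeed, each vertex has at most $f(w-1)$ neighbours, and its non-neighbours form a clique. So $f(w)\le f(w-1)+w+1$, with $f(0)=0$. This gives (3) once we note that $f(3)=9$ would require a 5-regular graph on nine vertices.

**Proof of Theorem 4.** Let $Z$ be a maximum clique. Take a maximum packing of $G-Z$, with $s$ seagulls and remainder $R$, so that $n=\omega+3s+|R|$.

Every vertex outside a seagull is adjacent to one of its two ends, since $\alpha(G)\le2$. The seagulls and the single vertices of $Z$ therefore form a $K_{\omega+s}$-model. The required inequality $\omega+s\ge n/2$ is equivalent to
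$$s+|R|\le\omega.\tag{4}$$

Suppose that $|R|\le2$. If $n\le4\omega-2$, then $3(s+|R|)=n-\omega+2|R|\le3\omega+2$, which gives (4). If $n=4\omega$, then $R=\varnothing$ and $s=\omega$.

If $(s,|R|)=(1,3)$, then $n=\omega+6$. By (3) we have $\omega\ge4$, which is (4).

In all other cases, Lemma 5 applied to $G-Z$ gives a set $T$ of $s+|R|$ vertices that is disjoint from $Z$ and contains no seagull. The components of $G[T]$ are complete, and there are at most two of them. Write $T=A\cup B$, where $A$ and $B$ are disjoint cliques, possibly empty, with no edge between them.

Each $z\in Z$ is adjacent to all of $A$ or to all of $B$, since otherwise there is an independent triple. Thus $Z\cup T$ is the union of two cliques. Hence $\omega+|T|\le2\omega$, which is (4). ∎

**Lemma 6** (cf. [9]). *Let $g$ be $h$ or $h_2$. If $g(J)\ge|V(J)|/2$ for every induced subgraph $J$ of $G$, then $g(G)\ge\chi(G)$.*

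*Proof.* Let $n=|V(G)|$, and let $\mu$ be the size of a maximum matching of $\overline G$. The Tutte–Berge formula [1] gives a vertex set $X$ with $2\mu=n+|X|-o$, where $o$ is the number of components of $\overline G-X$ of odd order. Let $D_1,\dots,D_r$ be the vertex sets of all the components of $\overline G-X$.

Colour $G$ with one colour for each edge of a maximum matching of $\overline G$ and one for each unmatched vertex. Then
$$\chi(G)\le n-\mu=\frac{n-|X|+o}{2}=\sum_i\left\lceil\frac{|D_i|}{2}\right\rceil\le\sum_i g(G[D_i])\le g(G).$$
The last inequality holds because $G$ contains all edges between different sets $D_i$. ∎

**Proof of Theorem 2.** Let $J$ be a non-empty induced subgraph of $G$, with $n$ vertices and clique number $\omega$. If $\omega\ge5$, then $n<4\omega-\omega/5\le4\omega-1$, so $n\le4\omega-2$. If $\omega\le4$, then $n\le4\omega-2$ by (3). Theorem 4 gives $h(J)\ge n/2$, and Lemma 6 gives $h(G)\ge\chi(G)$.

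For the last assertion, an *$(m:k)$-colouring* of $F$ labels its vertices by $k$-subsets of an $m$-set so that adjacent vertices have disjoint labels. The fractional chromatic number is the infimum of $m/k$ over such colourings. Choose one with $m/k<19/5$.

Let $J$ be a non-empty induced subgraph of an inflation of $\overline F$, and give each vertex $v$ of $J$ the label of $\pi(v)$. The vertices whose labels contain a fixed element form a clique. Counting incidences gives $k|V(J)|\le m\,\omega(J)$, so the first assertion applies. ∎

## 4. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** We first find the matching. Let $G$ be connected with at least two vertices. By deleting vertices of $F$, we may assume that every $C_x$ is non-empty.

If $F$ is a forest, then it is bipartite, so $V(G)$ can be partitioned into two non-empty cliques. Some edge joins them, and this edge alone is a connected dominating matching.

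Otherwise, take any cycle of $F$. Choose consecutive vertices $a,b,c,d$ on it with $|C_b|+|C_c|$ minimum. Then $|C_c|\le|C_a|$ and $|C_b|\le|C_d|$. Since $ac,bd\notin E(F)$, the graph $G$ has a non-empty matching $M$ that matches all of $C_c$ into $C_a$ and all of $C_b$ into $C_d$, and has no other edges.

As $F$ has no 4-cycle, $b$ is the only common neighbour of $a$ and $c$ in $F$, and $c$ is the only common neighbour of $b$ and $d$. So every vertex of $G$ outside $C_b\cup C_c$ has a neighbour on every edge of $M$. Thus $M$ is dominating, because it covers $C_b\cup C_c$. It is connected, because each of its edges has an end outside $C_b\cup C_c$.

We now show by induction on $n$ that every $n$-vertex inflation $G$ of $\overline F$ has $h_2(G)\ge n/2$. If $n\le1$ or $G$ is disconnected, then $G$ is covered by two cliques, and the claim is clear. Otherwise, the matching $M$ found above gives
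$$h_2(G)\ge|M|+h_2(G-V(M))\ge n/2.$$
Lemma 6 now gives $h_2(G)\ge\chi(G)$. ∎

**Proof of Theorem 1.** The girth case follows from Theorem 3. Each remaining graph $F$ is triangle-free and has an $(m:k)$-colouring with $m/k<19/5$, as follows.

| Graph $F$ | Description | Label of a vertex | $m/k$ |
|---|---|---|---|
| Triangle-free Kneser | the $k$-subsets of an $m$-set, $m<3k$, adjacent when disjoint | the subset | $<3$ |
| Clebsch | 5-regular and triangle-free on 16 vertices | its neighbourhood | $16/5$ |
| Mesner | the blocks of the Steiner system $S(3,6,22)$, adjacent when disjoint | the block | $22/6$ |
| Gewirtz | the blocks of $S(3,6,22)$ avoiding a fixed point, adjacent when disjoint | the block | $21/6$ |

Theorem 2 applies in each case. ∎
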